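\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\uu}{\mathfrak{u}}
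\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Rdef}{R^{\lambda,\tau}_{\rhobar}}
\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}

\title{Colength two deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite unramified extension of $\Q_p$. We study the potentially crystalline deformation rings of an $n$-dimensional mod $p$ representation $\rhobar$ of $G_K$, for arbitrary regular Hodge--Tate weights and a generic tame inertial type. If the shape of $\rhobar$ has colength at most two in each embedding, the ring is formally smooth over a completed tensor product of copies of $\cO[\![X,Y]\!]/(XY-p)$. This was known in colength one for the weights $(n-1,\dots,0)$. The bound two is optimal for all $n\geq 3$ and all weights. We also reduce the singularities of colength $c$ to dimension at most $c+1$, and describe a class of rings of unbounded colength by means of the Steinberg variety.
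\end{abstract}
\maketitle

\section{Introduction}

Explicit presentations of tamely potentially crystalline deformation rings are a basic local input in the mod $p$ Langlands program (see for instance \cite{LLLM,BHHMS,OBW,FLLMR}). For generic inertial types, Le, Le Hung, Levin and Morra \cite{MLM} model these rings on degenerations of the flag variety inside Pappas--Zhu local models. The degenerations are defined as flat closures and need not be normal. In arbitrary dimension, their equations have been found only in a few charts.

\subsection{The main result}

Let $K/\Q_p$ be finite and unramified, and let $E/\Q_p$ be a large finite extension, with ring of integers $\cO$ and residue field $\F$. Let $\lambda=(\lambda_j)_j$ be regular dominant Hodge--Tate weights, indexed by the embeddings $K\hookrightarrow E$, and put $h=\max_j(\lambda_{j,1}-\lambda_{j,n})$. For $\rhobar:G_K\to\GL_n(\F)$ and a tame inertial type $\tau$, let $\Rdef$ be the framed potentially crystalline deformation ring of type $(\lambda,\tau)$. \emph{In all the theorems below, $\tau$ is $(h+2)$-generic.} If $\Rdef\neq0$, then $\rhobar$ has a \emph{shape}: a $\lambda_j$-admissible element $z_j$ of the extended affine Weyl group for each $j$. Its \emph{colength} at $j$ is $c_j=\ell(t_{\lambda_j})-\ell(z_j)$.

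For $\lambda=\eta=(n-1,\dots,0)$, the ring is formally smooth in colength zero \cite{OBW}, and Le, Le Hung, Morra, Park and Qian \cite{CL1} determined it in colength one. We extend their theorem to colength two and to all regular weights.

\begin{thm}\label{thm:main}
If $\Rdef\neq 0$ and $c_j\leq 2$ for all $j$, then $\Rdef$ is a power series ring over
\[
\cO[\![X_1,Y_1,\dots,X_k,Y_k]\!]/(X_1Y_1-p,\dots,X_kY_k-p)
\]
for some $k\leq\sum_jc_j$. In particular it is a normal complete intersection domain with reduced special fiber.
\end{thm}

We call a ring of this form, for any $k\geq0$, \emph{polystable}. The bound on the colength cannot be raised.

\begin{thm}\label{thm:sharp}
Let $n\geq 3$. For every $(\lambda,\tau)$ as above there is, after enlarging $E$, a representation $\rhobar$ of colength three at one embedding and zero at the others, such that $\Rdef$ is nonzero and not polystable. If $n\geq4$, one can choose $\rhobar$ so that $\Rdef$ is a power series ring over $\cO[\![X]\!]/(X^2-pX)$.
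\end{thm}

\begin{rmk}
\begin{enumerate}
\item For $\lambda=\eta$ our hypothesis is that $\tau$ be $(n+1)$-generic. The theorem \cite[Theorem 5.2.3]{CL1} asks for an $N$-generic type with $N>3n-6$.
\item Cases of Theorem \ref{thm:main} in small dimension were known from direct computation, for example $n=3$, $\lambda=\eta$ in \cite{LLLM} and $n=2$, $\lambda=(2,-1)$ in \cite{BHHMS}.
\item That the local models can fail to be unibranch was observed in \cite{MLM}, with an example for $n=3$ and $\lambda=(3,1,0)$. Theorem \ref{thm:sharp} shows that for $n\geq4$ the first reducible deformation rings occur exactly in colength three, whatever the weights.
\end{enumerate}
\end{rmk}

\subsection{Shapes of larger colength}

Both theorems come from structural results with no bound on the colength. The first says that the singularities of a given colength do not become more complicated as $n$ grows.

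\begin{thm}\label{thm:rank}
If $\Rdef\neq0$, then $\Rdef$ is a power series ring over a completed tensor product of rings $R_{j,I}$, where for each $j$ the index $I$ runs over the blocks of a partition of $\{1,\dots,n\}$. Each $R_{j,I}$ is the completed local ring of a local model of \cite{MLM} for $\GL_{|I|}$ at a point of colength $c_{j,I}$, and
\[
\textstyle\sum_Ic_{j,I}=c_j,\qquad |I|\leq c_{j,I}+1 .
\]
\end{thm}

The weights of the smaller local models are subsets of $\lambda_j$. Thus general weights are needed even to treat $\lambda=\eta$.

We say that $z_j$ \emph{has an extremal vertex} if its conjugate by some element of length zero lies in $Wt_{\lambda_j}W$, where $W$ is the finite Weyl group. Such shapes exist in every colength from $0$ to $\binom n2$.

\begin{thm}\label{thm:steinberg}
If $z_j$ has an extremal vertex, then the chart of the local model at $z_j$ is an open subscheme of a fiber of $Z\to\ft$, where $Z$ is an irreducible component of the Grothendieck--Steinberg variety with one flag fixed \textup{(}see \S\ref{subsec:vertex}\textup{)}. If $\Rdef\neq0$ and each $z_j$ has an extremal vertex or has colength at most two, then $\Rdef$ is Cohen--Macaulay.
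\end{thm}

We do not list all the singularities of colength three, and we do not know whether $\Rdef$ is Cohen--Macaulay for every shape.

The main observation is the following. A chart of the Pappas--Zhu model is the product of a transversal slice, as in \cite{KL}, and a unipotent group. If the group element is replaced by the connection that it defines, the monodromy condition becomes affine linear over the slice. The slice has dimension equal to the colength, which confines it to a small Levi subgroup, and the remaining linear equations define a vector bundle. A reduction to a Levi subgroup also appears in \cite[\S4]{OBW}, for deformation spaces with a parabolic structure; no such structure is needed here. Theorem \ref{thm:steinberg} uses the Cohen--Macaulay theorem of Bezrukavnikov and Riche \cite{BR}, as Breuil, Hellmann and Schraen \cite{BHS} did for the trianguline variety. The analogy between the two kinds of local model was pointed out in \cite{MLM}.

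\subsection{Notation}

\subsubsection{Reductive groups}
Let $T\subset B\subset\GL_n$ be the diagonal torus and the upper triangular Borel subgroup, with Lie algebras $\ft\subset\bb=\ft\oplus\nn$. Let $U^-$ be the group of lower unipotent matrices. The matrix units are $e_{ik}$, and the standard basis vectors are $\epsilon_i$. We identify $w\in W=S_n$ with $\sum_ke_{w(k)k}$, and an $n$-tuple with a diagonal matrix. We write $\delta_P=1$ if $P$ holds and $\delta_P=0$ otherwise.

\subsubsection{Galois theory}
Let $\cJ=\Z/f\Z$ be the set of embeddings of $K$ in $E$, and let $\varpi$ be a uniformizer of $E$. Our conventions on weights and types are those of \cite{MLM,CL1}. We assume $n\geq2$. After a twist by a crystalline character, all entries of $\lambda$ lie in $[0,h]$. The genericity of $\tau$ forces $p>h+1\geq n$, which we assume throughout.

\section{Preliminaries}

Except in \S\ref{subsec:galois}, \S\ref{sec:rings} and the proof of Theorem \ref{thm:sharp}, we work at one embedding. Thus $\lambda$ denotes a tuple $h\geq\lambda_1>\dots>\lambda_n\geq0$.

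\subsection{The affine Weyl group}

Define the \emph{order} of the monomial $e_{ik}v^m$ to be $nm+k-i$. It is additive on nonzero products. Over any coefficient ring, let $\ii$ and $\ii^+$ be the spans of the monomials of order $\geq0$ and $>0$. So $\ii$ consists of the polynomial matrices which are upper triangular modulo $v$. Let $\jj$ be the set of possibly infinite linear combinations of monomials of order $<0$, and let $J$ be the group $1+\jj$. Note that $\ii\cap\jj=0$.

The extended affine Weyl group consists of the matrices $z=wv^\nu$ with $w\in W$ and $\nu\in\Z^n$. Its length and Bruhat order are those attached to the standard Iwahori subgroup $\cI\subset\GL_n(\F[\![v]\!])$. This is the group $\tld W^\vee$ of \cite{CL1}, and $v^\nu=t_\nu$. The ring $\uu_z=\ii\cap z^{-1}\jj z$ is spanned by the monomials
\begin{equation}\label{eq:inv}
e_{ik}v^m,\qquad i\neq k,\quad \delta_{i>k}\leq m<\nu_k-\nu_i+\delta_{w(i)>w(k)} .
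\end{equation}
At most one of the positions $(i,k)$ and $(k,i)$ occurs, and the rank of $\uu_z$ is
\begin{equation}\label{eq:length}
\ell(z)=\sum_{i<k}\big|\nu_k-\nu_i+\delta_{w(i)>w(k)}\big| .
\end{equation}
Let $\Adm(\lambda)$ be the set of $z$ such that $z\leq v^{\lambda'}$ for some $\lambda'\in W\lambda$. The colength of $z\in\Adm(\lambda)$ is $c_\lambda(z)=\ell(v^\lambda)-\ell(z)$. If $wv^\nu$ is admissible, the dominant conjugate of $\nu$ is $\leq\lambda$. In particular $\nu\in[0,h]^n$, and $m\leq h$ in \eqref{eq:inv}.

The elements of length zero are the powers of $\varrho=e_{12}+\dots+e_{n-1,n}+ve_{n1}$. Conjugation by $\varrho$ preserves the order of a monomial, the length, and $\Adm(\lambda)$. A shape $z$ has an extremal vertex if $\varrho^kz\varrho^{-k}\in Wv^\lambda W$ for some $k$.

\begin{defn}
A \emph{decomposition} of $(z,\lambda)$ is a partition of $\{1,\dots,n\}$ into blocks $I$ for which $z$ is block diagonal, together with a distribution of the entries of $\lambda$ into dominant tuples $\lambda_I$, such that the blocks of $z$ satisfy
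\[
z_I\in\Adm(\lambda_I),\qquad\textstyle\sum_Ic_{\lambda_I}(z_I)=c_\lambda(z).
\]
The blocks need not be intervals; each carries the induced order.
\end{defn}

\begin{lemma}\label{lem:GL3}
Let $n=3$ and let $z=wv^\nu\in\Adm(\lambda)$ have colength two. Either $w=1$ and $(z,\lambda)$ has a decomposition with blocks of sizes $2$ and $1$, or $w$ is a $3$-cycle and $z$ has an extremal vertex.
\end{lemma}

\begin{proof}
Reducing \eqref{eq:length} modulo $2$ shows that $w$ is even. If $w=1$, the dominant conjugate of $\nu$ is $\lambda-\epsilon_i+\epsilon_{i+1}$ for some $i$. Let $I$ consist of the positions in $\nu$ of the two modified entries. Then $z_I$ is admissible of colength two for $(\lambda_i,\lambda_{i+1})$, which gives the decomposition.

If $w$ is a $3$-cycle, then $z=\varrho^{\pm1}v^\kappa$ for some $\kappa$, and $\ell(z)=\ell(v^\kappa)=2(\max\kappa_i-\min\kappa_i)$. According to the sign, $\nu=\kappa+\epsilon_1$ or $\nu=\kappa-\epsilon_3$. Conjugation by $\varrho$ permutes the entries of $\kappa$ cyclically. So we may assume that $\kappa_1$ is maximal in the first case, and that $\kappa_3$ is minimal in the second. Then $\ell(v^\nu)=\ell(z)+2=\ell(v^\lambda)$, and hence $\nu\in W\lambda$.
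\end{proof}

\subsection{Local models and affine charts}

Put $t=v+p$. A matrix over $F(\!(t)\!)$, for a field $F\supset E$, has \emph{type $\lambda$} if it lies in $\GL_n(F[\![t]\!])\,t^\lambda\,\GL_n(F[\![t]\!])$. We will often use that an $\cO$-flat closed subscheme with reduced generic fiber is determined by its $\ovl E$-points.

\subsubsection{Affine charts}\label{sss:charts}
For $z=wv^\nu$, let $\cU(z)$ be the affine $\cO$-scheme of matrices
\[
A\in\ii\cap Jz\quad\text{with}\quad\det A=\det(w)\,t^{\nu_1+\dots+\nu_n}.
\]
Let $P(z,\lambda)\subset\cU(z)$ be the reduced closure of the set of points of type $\lambda$. This is the chart $U(z,\leq\!\lambda)$ of \cite{MLM,CL1}. Let $L^+\cG$ be the group of invertible matrices of power series in $t$ which are upper triangular modulo $v$. We use the following facts (\cite[\S\S3--4]{MLM}, \cite[Theorem 9.3]{PZ}).
\begin{itemize}
\item The map $A\mapsto L^+\cG\cdot A$ is an open immersion of $P(z,\lambda)$ into the Pappas--Zhu model for $\lambda$. That model is integral, flat of relative dimension $\ell(v^\lambda)$, and stable under right multiplication by $L^+\cG$.
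\item Its special fiber is the union of the Schubert cells $\cI\backslash\cI z'\cI$ with $z'\in\Adm(\lambda)$. In particular $z\in P(z,\lambda)(\F)$ if and only if $z\in\Adm(\lambda)$.
\end{itemize}
A point of $\cI z'\cI$ is said to have shape $z'$. On $P(z,\lambda)$ we have $t^hA^{-1}\in\ii$, since this is a closed condition satisfied by the points of type $\lambda$.

\subsubsection{The monodromy condition}\label{sss:mon}
Let $\theta=v\frac{d}{dv}$, and write
\[
g*\Omega=\theta(g)g^{-1}+g\Omega g^{-1}
\]
for the left action by gauge transformations. We call $\ba\in\cO^n$ \emph{$m$-generic} if $a_i-a_k+l\in\cO^\times$ for all $i\neq k$ and all integers $|l|\leq m$. Define
\[
M(z,\lambda,\ba)\subset P(z,\lambda)
\]
to be the reduced closure of the set of points $A$ of type $\lambda$ for which $A*\ba$ has at most a simple pole at $t=0$. It is an open subscheme of the local model $M(\lambda,\nabla_\ba)$ of \cite{MLM}. The generic fiber of that model is a flag variety and consists of points of type $\lambda$ \cite[\S4.1]{MLM}. Hence $M(z,\lambda,\ba)$ is either empty, or integral and flat of relative dimension $\binom n2$ with smooth generic fiber.

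For $0\leq k<n$, conjugation by $\varrho^k$ is an isomorphism
\begin{equation}\label{eq:rotate}
M(z,\lambda,\ba)\cong M(\varrho^kz\varrho^{-k},\lambda,\varrho^k*\ba).
\end{equation}
Here $\varrho^k*\ba$ is a permutation of $\ba+\epsilon_1+\dots+\epsilon_k$. It is $h$-generic if $\ba$ is $(h+1)$-generic.

\begin{lemma}\label{lem:gauge}
Let $\ba$ be $h$-generic. Let $\uu$ be closed under multiplication and spanned by monomials $e_{ik}v^m$ with $i\neq k$ and $0\leq m\leq h$. Then $u\mapsto u*\ba$ is an isomorphism of $\cO$-schemes $1+\uu\to\ba+\uu$.
\end{lemma}

\begin{proof}
The ring $\uu$ is nilpotent, as it contains no diagonal monomial. The operator $\partial X=\theta X+X\ba-\ba X$ multiplies $e_{ik}v^m$ by the unit $m+a_k-a_i$, so it is an automorphism of each power of $\uu$. The equation $(1+X)*\ba=\ba+Y$ reads $\partial X=Y+YX$. It gives $Y$ as a polynomial in $X$ and, by iteration, $X$ as a polynomial in $Y$.
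\end{proof}

\subsection{Galois representations}\label{subsec:galois}

Fix an $(h+2)$-generic lowest alcove presentation $(\sigma,\mu)$ of $\tau$. Thus $\sigma_j\in W$, and
\begin{equation}\label{eq:deep}
h+3\leq(\mu_j+\eta)_i-(\mu_j+\eta)_k\leq p-h-3\qquad(i<k).
\end{equation}
Put $\gamma_j=\sigma_j^{-1}v^{\mu_j+\eta}$, and define $\ba_j\in\Z_p^n$ by the equations $\ba_j=\gamma_j*(p\,\ba_{j-1})$. Then $\ba_j\equiv\sigma_j^{-1}(\mu_j+\eta)$ modulo $p$, so $\ba_j$ is $(h+2)$-generic. Let $\varphi$ be the substitution $v\mapsto v^p$.

For $z\in\prod_j\Adm(\lambda_j)$, let $\tld P$ be the $p$-adic completion of
\[
\textstyle\prod_jT\cdot P(z_j,\lambda_j)\cong T^\cJ\times\prod_jP(z_j,\lambda_j).
\]
A point $(A_j)$ of $\tld P$ defines a Breuil--Kisin module with descent data of type $\tau$, whose \'etale $\varphi$-module has Frobenius matrices $A_j\gamma_j$. We need the following results. The first is from \cite{Kis08} and \cite[\S4.8]{EG}. The others are from \cite[\S\S5.3--5.4, \S7.1 and 7.2.3]{MLM}, which builds on \cite{Kis06}; see also \cite[\S2.2.3]{CL1}.
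\begin{enumerate}
\item[(G1)] If nonzero, $\Rdef$ is a versal ring at $\rhobar$ of the potentially crystalline stack $\cX^{\lambda,\tau}$. It is reduced, and flat over $\cO$ of relative dimension $n^2+f\binom n2$.
\item[(G2)] There is a closed formal subscheme $\tld X\subset\tld P$ which is a $T^\cJ$-torsor over an open substack of $\cX^{\lambda,\tau}$. In particular $\tld X$ is flat with reduced generic fiber. The $\rhobar\in\cX^{\lambda,\tau}(\F)$ of shape $z$ are the images of the points of $\tld X(\F)$ with $A_j\in\cI z_j\cI$ for all $j$.
\item[(G3)] Let $(A_j)\in\tld P(\ovl\Z_p)$. In the above basis of the \'etale $\varphi$-module, Kisin's connection is $\theta-\Omega_j$, where the $\Omega_j$ are meromorphic on the open unit disc and satisfy
\begin{equation}\label{eq:rec}
\Omega_j=(A_j\gamma_j)*\big(p\,\varphi(\Omega_{j-1})\big).
\end{equation}
Their poles in $|v|\leq|p|$ are among $0$ and $-p$. The point lies in $\tld X$ if and only if each $A_j$ has type $\lambda_j$ and each $\Omega_j$ has at most a simple pole at $-p$.
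\end{enumerate}

\section{Finite height conditions}

Fix $z\in\Adm(\lambda)$. In this section we show that a transversal slice to the cell of $z$ lies in a small Levi subgroup.

\subsection{Transversal slices}

Put $S(z,\lambda)=P(z,\lambda)\cap zJ$.

\begin{lemma}\label{lem:slice}
Multiplication $(s,u)\mapsto su$ is an isomorphism $S(z,\lambda)\times(1+\uu_z)\cong P(z,\lambda)$. Thus $S(z,\lambda)$ is integral and flat of relative dimension $c_\lambda(z)$. An $\F$-point $su$ has shape $z$ if and only if $s=z$.
\end{lemma}

\begin{proof}
The ring $\jj$ is the direct sum of the subrings $\jj\cap z\jj z^{-1}$ and $z\uu_zz^{-1}$, both spanned by monomials. By induction on the order, each element of $J$ is uniquely the product of an element of $J\cap zJz^{-1}$ and an element of $1+z\uu_zz^{-1}$. So each $A\in Jz$ is uniquely $su$ with $s\in Jz\cap zJ$ and $u\in1+\uu_z$. Right multiplication by $1+\uu_z$ preserves $\ii$, the determinant and the type. This proves the first claim. The last one follows from $\cI z\cI=\cI z(1+\uu_z)$ and the injectivity of $A\mapsto\cI A$ on the chart.
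\end{proof}

\subsection{Block decomposition of the slice}

\begin{prop}\label{prop:blocks}
\begin{enumerate}
\item For every decomposition of $(z,\lambda)$ we have $S(z,\lambda)=\prod_IS(z_I,\lambda_I)$, embedded block diagonally. A point has type $\lambda$ if and only if its blocks have types $\lambda_I$.
\item There is a decomposition with $|I|\leq c_{\lambda_I}(z_I)+1$ for all $I$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The product is flat with reduced generic fiber, and the points whose blocks have types $\lambda_I$ are dense in it. So it is a closed subscheme of $S=S(z,\lambda)$. The dimensions agree and $S$ is integral, which gives equality. At any point of the generic fiber the block $I$ has type $\leq\lambda_I$. The sum of the squares of the entries of a dominant tuple is strictly increasing in the dominance order, which gives the last claim.

(2) Take the finest partition for which the universal matrix $s$ on $S$ is block diagonal. Its specialization $z$ is then block diagonal. Let $\lambda_I$ be the type of $s_I$ over the function field of $S$. Then $S\subset\prod_IS(z_I,\lambda_I)$. Hence $z_I\in P(z_I,\lambda_I)(\F)$, and $z_I$ is admissible. The reverse inclusion holds as in (1), and comparing dimensions shows that we have a decomposition.

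To prove the inequality we may pass to one block, and so assume that the partition is trivial. The torus $T$ acts on $S$ by $s\mapsto Ds(D')^{-1}$, where $D'=z^{-1}Dz$. Suppose that $D$ fixes the geometric generic point $s$, so that $Ds=sD'$. The matrix $s|_{v=0}$ is invertible and upper triangular, so its diagonal entries are nonzero and $D=D'$. Thus $s$ is block diagonal for the partition defined by the eigenvalues of $D$, and $D$ is scalar. The generic orbit therefore has dimension $n-1$, whence $n-1\leq c_\lambda(z)$.
\end{proof}

\section{Monodromy conditions}

In this section $z=wv^\nu\in\Adm(\lambda)$ and $\ba$ is $h$-generic.

\subsection{Reduction to a Levi subgroup}

\begin{thm}\label{thm:levi}
Fix a decomposition of $(z,\lambda)$, and let $r$ be the number of pairs $\{i,k\}$ not contained in a block. Over an open neighborhood of the point $z\in S(z,\lambda)(\F)$ there is an isomorphism of $S(z,\lambda)$-schemes
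\[
M(z,\lambda,\ba)\cong\prod_IM(z_I,\lambda_I,\ba_I)\times\A^r .
\]
\end{thm}

\begin{proof}
Write $S=S(z,\lambda)$. By Lemmas \ref{lem:slice} and \ref{lem:gauge}, we may identify $P(z,\lambda)$ with $S\times\uu_z$ by sending $A=su$ to $(s,Y)$, where $u*\ba=\ba+Y$. In these coordinates
\[
A*\ba=s*\ba+sYs^{-1}.
\]
Write $\Mat_n=\hh\oplus\mm$, where $\hh$ is the block diagonal part and $\mm$ is the sum of the other blocks. Accordingly $\uu_z=\bigoplus_I\uu_{z_I}\oplus\uu''$ and $Y=Y'+Y''$. By Proposition \ref{prop:blocks}, $s$ is block diagonal. So the condition that $A*\ba$ have at most a simple pole splits in two. Its $\hh$-part is the same condition on each block of $(s,Y')$. Its $\mm$-part says that $Y''$ is in the kernel of the map of finite free $\cO_S$-modules
\[
\Psi:\uu''\otimes\cO_S\longrightarrow(t^{-h}\ii/t^{-1}\ii)\otimes\cO_S,\qquad Y''\longmapsto sY''s^{-1}.
\]
We compute the kernel at two points.

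At the point $z\in S(\F)$ we have $t=v$. The kernel is spanned by the monomials $Y''\in\uu''$ with $vY''\notin\uu''$. By \eqref{eq:inv} there is at most one for each pair $\{i,k\}$. So the kernel has dimension at most $r$.

Next let $F$ be the function field of $S$. Write $\mm_F=\mm\otimes F[\![t]\!]$, and put
\[
Q=\mm_F/(\mm_F\cap s^{-1}\mm_Fs).
\]
We apply the Cartan decomposition to each block of $s$. It shows that $Q$ is the direct sum of the $r$ modules $F[\![t]\!]/t^{\lambda_i-\lambda_k}$, where $\lambda_i>\lambda_k$ belong to different tuples $\lambda_I$. All of them are nonzero because $\lambda$ is regular. Since the colengths add up,
\[
\dim_FQ=\ell(v^\lambda)-\sum_I\ell(v^{\lambda_I})=\ell(z)-\sum_I\ell(z_I)=\dim_F\uu''\otimes F.
\]
The natural map $\uu''\otimes F\to Q$ is injective. Indeed, if $sY''s^{-1}$ has no pole at $t=0$, then it lies in $\ii$. It also lies in $\jj$, because $zY''z^{-1}\in\jj$ and $s\in Jz$. So it is zero. The map is therefore bijective, and it identifies $\ker\Psi_F$ with the kernel of $t$ on $Q$. This has dimension $r$.

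By semicontinuity, $\Psi$ has constant rank near $z$. As $S$ is reduced, its kernel is a subbundle of rank $r$ there, which we may assume to be trivial. The fiber product over $S$ of this bundle with $\prod_IM(z_I,\lambda_I,\ba_I)$ is flat with reduced generic fiber. It has the same $\ovl E$-points as $M(z,\lambda,\ba)$, so the two closed subschemes coincide.
\end{proof}

\subsection{Dimension two}

\begin{prop}\label{prop:GL2}
Let $n=2$ and $c_\lambda(z)>0$. If $M(z,\lambda,\ba)$ is nonempty, then it is isomorphic to $\Spec\cO[X,Y]/(XY-p)$.
\end{prop}

\begin{proof}
Write the universal matrix as $A=Gz$ with $G\in J$. Let $\mathbf b=z*\ba$, so that $b_{w(k)}=a_k+\nu_k$. The matrix $N=t\,(A*\ba)=t\,(G*\mathbf b)$ lies in $\ii$ and in $t(\mathbf b+\jj)$, and its diagonal at $v=0$ is $p\ba$. Hence there are functions $X,Y$ with
\[
N=\begin{pmatrix}b_1v+pa_1&X\\ Yv&b_2v+pa_2\end{pmatrix}.
\]

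These functions generate the coordinate ring. To see this, use
\[
\theta G+G\mathbf b-\mathbf bG=(t^{-1}N-\mathbf b)\,G,\qquad t^{-1}N-\mathbf b\in\jj .
\]
A monomial $e_{w(i)w(k)}v^{-m}$ can occur in $G-1$ only if $0\leq m\leq\nu_k$. On the left its coefficient is multiplied by $a_k-a_i+(\nu_k-m)-\nu_i$. This is a unit: by genericity if $i\neq k$, and because $0<m<p$ if $i=k$. Descending induction on the order expresses all coefficients of $G$ as polynomials in $X$ and $Y$.

At a point of type $\lambda$, the Cartan decomposition shows that $N|_{t=0}$ has eigenvalues $-p\lambda_1,-p\lambda_2$. Comparing traces and determinants gives
\[
XY=p\,(b_1-a_1-\lambda_1)(b_1-a_1-\lambda_2).
\]
If $w\neq1$, the two factors are $a_2-a_1+\nu_2-\lambda_i$. If $w=1$, they are the nonzero integers $\nu_1-\lambda_i$, of absolute value less than $p$. In both cases they are units. After rescaling $X$, we get a closed immersion into the integral scheme $\Spec\cO[X,Y]/(XY-p)$. It is an isomorphism because the dimensions agree.
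\end{proof}

\subsection{Shapes with an extremal vertex}\label{subsec:vertex}

Assume that $\nu\in W\lambda$. Let $\nn_\nu$ be the span of the $e_{ik}$ with $\nu_i<\nu_k$. Let $B_\nu$ be the Borel subgroup with Lie algebra $\bb_\nu=\ft\oplus\nn_\nu$, and let $\chi:\bb_\nu\to\ft$ be the projection. If the entries of $\chi(\xi)$ have invertible differences, there is a unique coset $Bg$ with
\begin{equation}\label{eq:flag}
g\xi g^{-1}\in\chi(\xi)+\nn,
\end{equation}
and it has a representative in $B_\nu$. Let $Z_\nu\subset(B\backslash\GL_n)\times\bb_\nu$ be the closure over $\cO$ of the graph of $\xi\mapsto Bg$. It is stable under $B_\nu$, and \eqref{eq:flag} holds on it. We write $\chi$ also for the map $Z_\nu\to\ft$.

The same construction over a field gives a variety whose induction from $B_\nu$ to $\GL_n$ is an irreducible component of the Grothendieck--Steinberg variety $\tld{\mathfrak g}\times_{\mathfrak g}\tld{\mathfrak g}$. By \cite[Theorem 2.2.1]{BR}, these components are Cohen--Macaulay in characteristic $p>n$.

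\begin{lemma}\label{lem:BR}
The scheme $Z_\nu$ is Cohen--Macaulay, and $\chi:Z_\nu\to\ft$ is flat.
\end{lemma}

\begin{proof}
Put $d=\binom n2$. Fix a geometric point of $\ft$ and a $B_\nu$-orbit of dimension $l$ in $B\backslash\GL_n$. Over this orbit, the solutions of \eqref{eq:flag} form the empty set or an affine bundle of rank $d-l$. So the fibers of $\chi$ have dimension at most $d$. Every component of $Z_\nu\otimes\F$ has dimension $d+n$, and hence dominates $\ft_\F$. Thus $Z_\nu\otimes\F$ is irreducible and generically reduced. Its reduced subscheme $Z'$ is the closure of the graph over $\F$, which is Cohen--Macaulay.

We check that $Z'$ is normal (compare \cite[Theorem 2.3.6]{BHS}). A point of codimension at most one lies over the open set $\bb_\nu^\circ$ where no two diagonal entries coincide, except possibly those of one given pair. Let $H\cong\GL_2\times\mathbb G_m^{n-2}$ be the Levi subgroup of this pair, with Lie algebra $\hh$. Then $\bb_\nu^\circ=B_\nu\times^{B_\nu\cap H}(\bb_\nu^\circ\cap\hh)$. Over this open set, $Z'$ is induced from the analogous variety for $H$. That variety is either $\bb_\nu\cap\hh$ or its blow-up along the center of $\hh$, and so it is smooth.

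Hironaka's lemma \cite[5.12.8]{EGA} says that an irreducible, generically reduced principal divisor on an integral $\cO$-scheme of finite type is reduced if its reduced subscheme is normal. Hence $Z_\nu\otimes\F=Z'$. So $Z_\nu$ is Cohen--Macaulay along its special fiber. It is then Cohen--Macaulay everywhere, since a nonempty closed subset stable under the scaling of $\xi$ meets the special fiber. Flatness follows from the bound on the fibers.
\end{proof}

\begin{thm}\label{thm:vertex}
If $z=wv^\nu$ with $\nu\in W\lambda$, then $M(z,\lambda,\ba)$ is isomorphic to the open subscheme of $\chi^{-1}(p\ba)\subset Z_\nu$ where $g\in U^-w$. In particular it is Cohen--Macaulay.
\end{thm}

\begin{proof}
A polynomial matrix $A\in Jz$ is uniquely $gA_0$, where $g\in U^-w$ and the entries in column $k$ of $A_0-v^\nu$ have degree less than $\nu_k$. Let $\uu'$ be the ring spanned by the $e_{ik}v^m$ with $0\leq m<\nu_k-\nu_i$. We claim that $A$ has type $\lambda$ if and only if $A_0=t^\nu u$ with $u\in1+\uu'$.

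One direction is clear. For the other, renumber the indices so that $\nu=\lambda$. Suppose that the last $m$ columns of $A_0$ vanish above the diagonal and have diagonal entries $t^{\lambda_i}$. The minors bordering the lower right $m\times m$ block show that the complementary upper left block is divisible by $t^{\lambda_{n-m}}$. By the degree bounds, column $n-m$ then has the same form as the last $m$. Moreover row $n-m$ is divisible by $t^{\lambda_{n-m}}$. The claim follows by induction on $m$.

By Lemma \ref{lem:gauge}, we may use $Y=u*\ba-\ba\in\uu'$ as a coordinate in place of $u$. We have
\[
t\,(A_0*\ba)=v\nu+t\ba+t\cdot t^\nu Yt^{-\nu}.
\]
Since $\deg Y_{ik}<\nu_k-\nu_i$, this has no pole if and only if
\begin{equation}\label{eq:YX}
Y_{ik}=x_{ik}\,t^{\nu_k-\nu_i-1}\quad\text{for a constant matrix }x\in\nn_\nu .
\end{equation}
In that case, setting $v=0$ gives $A_0(0)\,p\ba\,A_0(0)^{-1}=\xi$, where $\xi=p\ba+x$. The entries of $\ba$ are distinct. So over $\ovl E$, the matrix $A(0)$ is upper triangular if and only if $g\xi g^{-1}\in p\ba+\nn$.

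The map $(g,\xi)\mapsto gt^\nu u$ is a closed immersion of $U^-w\times(p\ba+\nn_\nu)$ into the space of polynomial matrices in $Jz$. We have shown that it matches the $\ovl E$-points of the two schemes in the statement. Both are flat with reduced generic fiber, by \S\ref{sss:mon} and Lemma \ref{lem:BR}, so it identifies them.
\end{proof}

\subsection{Colength two in dimension three}

\begin{prop}\label{prop:GL3}
Let $n=3$, $c_\lambda(z)=2$ and $w\neq1$, and let $\ba$ be $(h+1)$-generic. If $M(z,\lambda,\ba)$ is nonempty, then it is isomorphic to
\[
\Spec\cO[X_1,Y_1,X_2,Y_2,Z]/(X_1Y_1-p,\;X_2Y_2-p).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:GL3} and \eqref{eq:rotate}, we may assume that $\nu\in W\lambda$ and that $\ba$ is $h$-generic, and use Theorem \ref{thm:vertex}. Let $w_0\in W$ be the longest element. The involution $(g,\xi)\mapsto(w_0\,{}^tg^{-1}w_0,\,-w_0\,{}^t\xi\,w_0)$ exchanges the two $3$-cycles. So we may assume $w(1)=3$ and $w(2)=1$.

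The matrix $g\in U^-w$ is determined by its last row $r=(1,r_2,r_3)$ and the first column $q={}^t(q_1,1,q_3)$ of $g^{-1}$. These satisfy
\[
r_2=-q_1-r_3q_3,\qquad r\xi=pa_3\,r,\qquad\xi q=pa_1\,q .
\]
On the generic fiber $Bg$ has a representative in $B_\nu$. So $r_k=0$ if $\nu_k<\nu_3$, and $q_i=0$ if $\nu_i>\nu_1$. It follows that $\nu_1$ is the largest entry of $\nu$.

Suppose $\nu_2>\nu_3$. The entries of $x$ are $x_{21},x_{31},x_{32}$. The third entry of $\xi q$ expresses $x_{32}$ in terms of the other variables. The second entry of $\xi q$ and the first entry of $r\xi$ give
\[
q_1x_{21}=p(a_1-a_2),\qquad r_3(x_{31}-q_3x_{21})=p(a_3-a_2).
\]
The coordinate ring is generated by the four factors on the left and $q_3$.

Suppose $\nu_2<\nu_3$. The entries of $x$ are $x_{21},x_{31},x_{23}$, and $r_2=0$. The same two equations give
\[
q_3(x_{23}-r_3x_{21})=p(a_1-a_2),\qquad r_3x_{31}=p(a_3-a_1).
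\]
The coordinate ring is generated by the four factors on the left and $x_{21}$.

In both cases we get a closed immersion into the scheme of the statement, which is integral of the same dimension.
\end{proof}

\section{Colength two deformation rings}\label{sec:rings}

We return to the setting of \S\ref{subsec:galois}.

\subsection{Removing the error term}

The condition of \S\ref{sss:mon} only approximates (G3). In \cite{MLM} the two are compared by Elkik approximation, under a genericity hypothesis which is not explicit. In \cite{CL1} an error term is carried through the computation. For our purposes it is simplest to absorb the error in a gauge transformation.

\begin{lemma}\label{lem:unique}
For $(A_j)\in\tld P(\ovl\Z_p)$, the system \eqref{eq:rec} has a unique solution in matrices over $\ovl\Q_p(\!(v)\!)$. Only monomials of positive order occur in $\Omega_j-\ba_j$.
\end{lemma}

\begin{proof}
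The system can be written
\begin{equation}\label{eq:rec2}
\Omega_j-\ba_j=(A_j*\ba_j-\ba_j)+p\Ad(A_j)\Ad(\gamma_j)\varphi(\Omega_{j-1}-\ba_{j-1}).
\end{equation}
The first term on the right has positive order. The operator $\Ad(A_j)$ preserves the filtration by order, and acts trivially on the graded piece of order zero. The operator $\Ad(\gamma_j)\varphi$ is injective on monomials. By \eqref{eq:deep}, it strictly increases positive orders, strictly decreases negative ones, and permutes the monomials of order zero. Iteration gives a solution of positive order.

Consider a nonzero difference of two solutions. Going once around $\cJ$, we see that its lowest order can be neither positive nor negative. Its part of order zero is $p^f$ times a permutation of itself, and so vanishes. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:exact}
There is an automorphism of $\tld P$, equal to the identity modulo $p$, which carries $\tld X$ onto the $p$-adic completion of $T^\cJ\times\prod_jM(z_j,\lambda_j,\ba_j)$.
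\end{prop}

\begin{proof}
Let $\Lambda$ be the ring of functions on $\tld P$ and $(A_j)$ the universal point. Put $y=v/p$, so that $t=p(y+1)$ and $\varphi(y)=p^{p-1}y^p$. Let $\Lambda\langle y\rangle$ be the $p$-adic completion of $\Lambda[y]$. Let $\kk$ be the $\Lambda\langle y\rangle$-module of matrices with basis $e_{ik}$ $(i<k)$ and $ye_{ik}$ $(i\geq k)$. It contains $\ii^+$.

\emph{Step 1: a truncated system.} For $V\in\kk[1/p]$ put $\cE_j(V)=p\Ad(\gamma_j)\varphi(V/t)$. The element $p/\varphi(t)$ is a unit of $\Lambda\langle y\rangle$. So \eqref{eq:deep} gives
\begin{equation}\label{eq:small}
\cE_j(\kk)\subset p^{h+2}y\Mat_n(\Lambda\langle y\rangle).
\end{equation}
Let $[\,\cdot\,]_+:t^{1-h}\kk[1/p]\to\kk[1/p]$ discard the polar part at $t=0$ of each coordinate in the above basis. It maps $(y+1)^{1-h}\kk$ into $\kk$, and $t^{1-h}\ii^+$ into $\ii^+$. Consider the system
\begin{equation}\label{eq:trunc}
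V_j=\big[\,t(A_j*\ba_j-\ba_j)+tA_j\cE_j(V_{j-1})A_j^{-1}\big]_+ .
\end{equation}
Without the brackets, this is \eqref{eq:rec2} for $\Omega_j=\ba_j+V_j/t$. Recall that $t^hA_j^{-1}\in\ii$. So the first term lies in $t^{1-h}\ii^+$. By \eqref{eq:small}, the second term lies in $p^3(y+1)^{1-h}\kk$ when $V_{j-1}\in\kk$. Hence \eqref{eq:trunc} has a unique solution in $\kk[1/p]^\cJ$, and this solution lies in $\kk^\cJ$. The same holds after specializing at any $\ovl\Z_p$-point. Write $\cE_j=\cE_j(V_{j-1})$.

We claim that a $\ovl\Z_p$-point of type $\lambda$ lies in $\tld X$ if and only if
\begin{equation}\label{eq:crit}
A_j*(\ba_j+\cE_j)\ \text{ has at most a simple pole at $t=0$, for all $j$.}
\end{equation}
Suppose that the point lies in $\tld X$. By (G3) and Lemma \ref{lem:unique}, the matrices $t(\Omega_j-\ba_j)$ lie in $\kk[1/p]$ and solve \eqref{eq:trunc}. So they are the $V_j$. Then $A_j*(\ba_j+\cE_j)=\Omega_j$, and \eqref{eq:crit} holds. Conversely, if \eqref{eq:crit} holds, the brackets in \eqref{eq:trunc} discard nothing. Then $\ba_j+V_j/t$ solves \eqref{eq:rec}, so it equals $\Omega_j$ by Lemma \ref{lem:unique}. By (G3), the point lies in $\tld X$.

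\emph{Step 2: a gauge transformation.} We solve
\[
\theta G_j+G_j\ba_j\equiv(\ba_j+\cE_j)\,G_j\pmod{(y+1)^{h-1}}
\]
with $G_j=1+\sum_{l=1}^{h}G_{j,l}(y+1)^l$. We have $\theta=y\frac d{dy}$, the element $y$ is a unit of $\Lambda[\![y+1]\!]$, and $h<p$. So the coefficients with $l<h$ are determined recursively. They lie in $p^{h+2}\Mat_n(\Lambda)$ by \eqref{eq:small}. We put $G_{j,h}=-\sum_{l<h}G_{j,l}$. Then $G_j\in1+p^2v\Mat_n(\Lambda[v])$, so $G_j\in L^+\cG(\Lambda)$. Moreover $G_j*\ba_j\equiv\ba_j+\cE_j$ modulo $t^{h-1}$ after inverting $p$. Since $A_j^{-1}$ has a pole of order at most $h$, condition \eqref{eq:crit} says exactly that each $(A_jG_j)*\ba_j$ has at most a simple pole.

\emph{Step 3: the automorphism.} The coset $L^+\cG\cdot A_jG_j$ is a $\Lambda$-point of the Pappas--Zhu model. It agrees with the coset of $A_j$ modulo $p$, so it lies in the open chart $P(z_j,\lambda_j)$. These points, together with the identity on $T^\cJ$, define an endomorphism of $\tld P$. It is the identity modulo $p$, and hence an automorphism. It preserves types. By Steps 1 and 2, it matches the $\ovl\Z_p$-points of the two closed formal subschemes in the statement. Both are flat with reduced generic fiber, so it identifies them.
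\end{proof}

\subsection{Potentially crystalline deformation rings}

\begin{cor}\label{cor:rings}
Put $M_j=M(z_j,\lambda_j,\ba_j)$. If $\Rdef\neq0$ and $\rhobar$ has shape $z$, there are points $x_j\in M_j(\F)$ of shape $z_j$ such that $\Rdef$ is a power series ring in $n^2$ variables over $\widehat{\bigotimes}_j\widehat\cO_{M_j,x_j}$. Every such tuple $(x_j)$ arises from some $\rhobar$ of shape $z$.
\end{cor}

\begin{proof}
By (G1), (G2) and Proposition \ref{prop:exact}, the two rings become isomorphic after adding formal variables to each. Their dimensions are equal, so it remains to cancel these variables (compare \cite{Ham}). Suppose that $C=R[\![X]\!]=R'[\![X']\!]$, where $R$ and $R'$ are complete local $\cO$-algebras. The derivations $\partial/\partial X$ and $\partial/\partial X'$ induce nonzero linear forms on the cotangent space of $C$. Choose $g$ in the maximal ideal on which neither form vanishes. Then $R\cong C/(g)\cong R'$.
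\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Lemma \ref{lem:slice}, the point $x_j$ of Corollary \ref{cor:rings} lies over $z_j\in S(z_j,\lambda_j)(\F)$. Apply Theorem \ref{thm:levi} to the decomposition of Proposition \ref{prop:blocks}(2). The image of $x_j$ in the factor $I$ has shape $z_{j,I}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We examine the rings $R_{j,I}$ of Theorem \ref{thm:rank}. We have $|I|\leq3$. A block of size one gives $\cO$, and a block of size two is described by Proposition \ref{prop:GL2}. A block of size three has colength two. If its shape is a translation, Lemma \ref{lem:GL3} and Theorem \ref{thm:levi} reduce it to smaller blocks. Otherwise it is described by Proposition \ref{prop:GL3}.

The completion of $\cO[X,Y]/(XY-p)$ at an $\F$-point is either $\cO[\![X,Y]\!]/(XY-p)$ or a power series ring over $\cO$. Hence each $R_{j,I}$ is polystable with at most $c_{j,I}$ factors. Finally, a polystable ring is a flat complete intersection with reduced special fiber and regular generic fiber, so it is normal.
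\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steinberg}]
The first assertion follows from \eqref{eq:rotate} and Theorem \ref{thm:vertex}. Together with the preceding proof, it shows that each $M_j$ is flat and Cohen--Macaulay at $x_j$. So their product is Cohen--Macaulay at $(x_j)$, and we conclude by Corollary \ref{cor:rings}.
\end{proof}

\section{Colength three}

We now exhibit two singularities of colength three. Both are read off from Theorem \ref{thm:vertex}, for arbitrary regular $\lambda$ and $h$-generic $\ba$.

\subsection{Dimension three}

For $\lambda=\eta$, the following ring is among those studied in \cite{LLLM}.

\begin{prop}\label{prop:ex3}
Let $n=3$ and $z=w_0v^\lambda$. Then $z$ is admissible of colength three, and it is an $\F$-point of $M(z,\lambda,\ba)$. No power series ring over the completed local ring at this point is polystable.
\end{prop}

\begin{proof}
By \eqref{eq:length}, $\ell(z)=\ell(v^\lambda)-\ell(w_0)$, so $z\leq v^\lambda$ has colength three. Here $\bb_\nu$ is lower triangular, and the matrix $z$ corresponds to $(g,\xi)=(w_0,0)$. Let $C$ be the special fiber of $\chi^{-1}(p\ba)$, which is also the special fiber of $\chi^{-1}(0)$.

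Scaling $\xi$ shows that $C$ contains $(B\backslash\GL_3)\times\{0\}$. The map $Z_\nu\to\bb_\nu$ is proper and dominant, hence surjective, and a regular nilpotent matrix preserves only one flag. So $C$ also contains $\{Bw_0\}\times\nn_\nu$. Thus $C$, which has pure dimension three, has a tangent space of dimension six at $(w_0,0)$.

On the other hand, \eqref{eq:flag} shows that $C$ is supported on the union of the conormal bundles of the six Schubert varieties. These are smooth of dimension three. So the completed local ring of $C$ has at most six minimal primes. The special fiber of a polystable ring with $k$ factors has embedding codimension $k$ and $2^k$ minimal primes. Here we would need $k=3$ and $2^k\leq6$, which is impossible.
\end{proof}

\subsection{Dimension four}

Let $n=4$, and put
\[
\nu=(\lambda_2,\lambda_1,\lambda_4,\lambda_3),\qquad\big(w(1),w(2),w(3),w(4)\big)=(2,4,1,3),\qquad z=wv^\nu .
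\]
By \eqref{eq:length}, $\ell(z)=\ell(v^\nu)-\ell(w)$ with $\ell(w)=3$. So $z$ is admissible of colength three.

\begin{prop}\label{prop:ex4}
After enlarging $E$, there is a point of $M(z,\lambda,\ba)(\F)$ of shape $z$ whose completed local ring is a power series ring over $\cO[\![X]\!]/(X^2-pX)$.
\end{prop}

\begin{proof}
We use Theorem \ref{thm:vertex}, and renumber the basis by the permutation $(12)(34)$. Then $\xi$ is lower triangular, with entries $x_{ik}$ below the diagonal. Its diagonal is $p(b_1,\dots,b_4)=p(a_2,a_1,a_4,a_3)$. Let $F_i$ be the span of the last $i$ rows of $g$. Condition \eqref{eq:flag} says that $\xi$ preserves the flag $F_\bullet$, with successive eigenvalues $pb_3,pb_4,pb_1,pb_2$. It follows that $F_1\subset\langle\epsilon_1,\epsilon_2,\epsilon_3\rangle$ and $\epsilon_1\in F_3$.

The chart $U^-w$ is the locus where the Pl\"ucker coordinates $\Delta_1,\Delta_{13},\Delta_{123}$ are invertible. The root subgroup of $e_{32}$ lies in $B_\nu$ and acts on $\Delta_{12}/\Delta_{13}$ by translations. So $M(z,\lambda,\ba)\cong\A^1\times M'$, where $M'$ is defined by $\Delta_{12}=0$. On $M'$ we have $F_1=\langle r\rangle$, $F_2=\langle r,r'\rangle$ and $F_3=q^\perp$, where
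\[
r=(1,r_2,r_3,0),\qquad r'=(0,0,1,-q_3),\qquad q={}^t(0,q_2,q_3,1).
\]
Put $\beta=x_{31}-q_3x_{41}$. The generic fiber of $M'$ is defined by $rq=0$, $r\xi=pb_3r$, $\xi q=pb_2q$ and $r'\xi=pb_4r'+\beta r$. Written out, these are
\begin{gather}
r_2q_2+r_3q_3=0,\label{eq:quadric}\\
\begin{aligned}
r_2x_{21}+r_3x_{31}&=p(b_3-b_1),&\qquad q_2x_{42}+q_3x_{43}&=p(b_2-b_4),\\
q_3x_{43}+r_3\beta&=p(b_3-b_4),&x_{32}&=q_3x_{42}+r_2\beta,
\end{aligned}\label{eq:linear}
\end{gather}
together with $r_3x_{32}=p(b_3-b_2)r_2$ and $q_2x_{32}=p(b_2-b_3)q_3$. The last two follow from \eqref{eq:quadric} and \eqref{eq:linear}.

We work where $x_{21},\beta,x_{42},x_{43}$ are invertible. Put $Z=pb_3-r_3\beta$ and $Z_i=Z-pb_i$. The equations \eqref{eq:linear} eliminate $x_{32}$ and give
\[
r_3=-\frac{Z_3}{\beta},\qquad q_3=\frac{Z_4}{x_{43}},\qquad q_2=-\frac{Z_2}{x_{42}},\qquad r_2=\frac{Z_1-r_3q_3x_{41}}{x_{21}} .
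\]
We replace the coordinate $x_{21}$ by $\kappa=(x_{21}x_{42}+x_{41}Z_2)/(\beta x_{43})$. The only remaining equation, \eqref{eq:quadric}, becomes
\begin{equation}\label{eq:two}
(Z-pb_1)(Z-pb_2)+\kappa\,(Z-pb_3)(Z-pb_4)=0 ,
\end{equation}
in the coordinates $Z,\kappa,\beta,x_{41},x_{42},x_{43}$.

Consider the polynomial $(\zeta-b_1)(\zeta-b_2)+\kappa(\zeta-b_3)(\zeta-b_4)$ in $\zeta$. Its discriminant is a unit at $\kappa=0$. So, after enlarging $E$, we can choose $\kappa_0\in\cO^\times$ with $1+\kappa_0\in\cO^\times$ at which it has two distinct roots in $\F$. By Hensel's lemma, it has roots $\zeta_1,\zeta_2\in\cO[\![\kappa-\kappa_0]\!]$ whose difference is a unit. Take the $\F$-point
\[
Z=x_{41}=0,\qquad\beta=x_{42}=x_{43}=1,\qquad\kappa=\kappa_0\bmod\varpi .
\]
In the completion at this point, \eqref{eq:two} is a unit times $X(X-p)$, where $X=(Z-p\zeta_1)/(\zeta_2-\zeta_1)$. In particular the hypersurface \eqref{eq:two} is flat and reduced near the point, so it agrees with $M'$ there.

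It remains to find the shape. At our point $g=w$ and $x_{32}=0$. We return to the original numbering, in which this entry has position $(4,1)$. It is the only position $(i,k)$ with $i>k$ at which $\nu_k-\nu_i$ can equal $1$. So \eqref{eq:YX} gives $Y\in\ii^+$. Lemma \ref{lem:gauge}, applied to $\uu'\cap\ii^+$, gives $u\in\cI$. Hence $A=wv^\nu u$ has shape $z$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
At all embeddings but one, take the shape $v^{\lambda_j}$. By Theorem \ref{thm:levi} with blocks of size one, the chart is an affine space. Consider the remaining embedding. If $n=3$, take the point of Proposition \ref{prop:ex3}. If $n\geq4$, let $z'$ be the shape of Proposition \ref{prop:ex4} for $(\lambda_1,\dots,\lambda_4)$, and take
\[
z=\mathrm{diag}(z',v^{\lambda_5},\dots,v^{\lambda_n}).
\]
Formula \eqref{eq:length} shows as before that $z$ is admissible of colength three, so these blocks form a decomposition. By Theorem \ref{thm:levi}, there is a point of shape $z$ whose completed local ring is a power series ring over $\cO[\![X]\!]/(X^2-pX)$. This ring is not a domain, so it is not polystable. In both cases Corollary \ref{cor:rings} provides $\rhobar$.
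\end{proof}

\begin{rmk}
Using $k$ consecutive blocks of size four, the same argument gives deformation rings with $2^k$ irreducible components in colength $3k$, for all $n\geq4k$ and all regular weights.
\end{rmk}

\end{document}
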